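\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\AND}{\quad \text{and}\quad}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The zeros of a multivariate polynomial convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marcus introduced a convolution $\star$ of multivariate polynomials that
computes the expected determinant of $\sum_i x_i A_i Q B_i Q^T$, and asked
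which properties of its inputs it retains.
We prove that the convolution of two homogeneous real stable polynomials in $k$
variables, unless it is identically zero, has no zeros with
$\sum_i |\arg x_i| < c/\sqrt{k \log k}$.
This region depends on neither the degree nor the coefficients, and its width is
optimal up to the factor $\sqrt{\log k}$.
We also determine which row--column patterns of the convolution preserve real
stability itself.
As applications, we obtain dimension-free zero-free regions for expected
characteristic polynomials of non-Hermitian matrices and for permanents of low
nonnegative rank.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the location of the zeros of the multivariate convolution
defined in \cite{marcus}.
The univariate convolutions of finite free probability \cite{mss} are useful for
two reasons: they compute expected characteristic polynomials, and they come
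with theorems of Walsh and Szeg\H{o} that confine the zeros of those polynomials
in every dimension.
Marcus extended the first property to tuples of matrices and left the second as
an open problem \cite[Section~8]{marcus}.

We need some notation to be more precise.
For homogeneous polynomials $p = \sum_\alpha p_\alpha x^\alpha$ and
$q = \sum_\alpha q_\alpha x^\alpha$ of degree $n$ in $k$ variables, set
\[
[p \star q](x) = \frac{1}{n!} \sum_{\alpha \in \N^k}
\alpha!\, p_\alpha q_\alpha\, x^\alpha .
\]
If $p = \det[\sum_i x_i A_i]$ and $q = \det[\sum_i x_i B_i]$ for $n \times n$
matrices $A_i, B_i$, then \cite[Theorem~2]{marcus} states that
\begin{equation}\label{eq:global}
[p \star q](x) = \E_Q \det\Big[ \sum_i x_i A_i Q B_i Q^T \Big],
\end{equation}
where $Q$ is a uniformly random signed permutation matrix.

A polynomial is {\em stable} if it is identically zero or does not vanish when
all of its variables have positive imaginary part.
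We write $\HH_{k,n}$ for the set of stable homogeneous polynomials of degree $n$
in $k$ variables with nonnegative coefficients.
It contains $\det[\sum_i x_i A_i]$ whenever the $A_i$ are positive semidefinite.
Szeg\H{o}'s theorem \cite{szego} says that $\HH_{2,n}$ is closed under $\star$,
but this already fails in three variables:
\begin{equation}\label{eq:example}
p = q = (x_1 + x_2)(x_2 + x_3)
\quad \text{gives} \quad
2\,[p \star q](1, z, 1) = (1 + z)^2 + z^2 .
\end{equation}
Nonnegativity of the coefficients keeps the zeros only at an angle of order
$1/n$ from the positive orthant, which says nothing as $n \to \infty$.
Our main theorem shows that a fixed angle survives.

\begin{theorem}[Sector]\label{thm:sector}
There are absolute constants $c, C > 0$ for which the following hold for every
$k \geq 2$.
\begin{enumerate}
\item For every $n$ and all $p, q \in \HH_{k,n}$, the polynomial $p \star q$ is
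either identically zero, or nonzero at every $x \in (\C \setminus \{0\})^k$ with
\[
\sum_{i=1}^k |\arg x_i| < \frac{c}{\sqrt{k \log k}} .
\]
\item This is false with $C/\sqrt{k}$ on the right hand side, even when $p$ and
$q$ are products of linear forms.
\end{enumerate}
\end{theorem}

The second theorem tells us when nothing is lost.
In the applications in \cite{marcus}, the same matrix is attached to several
variables.
Such an arrangement is described by a {\em pattern}
$G \subseteq [a] \times [b]$, with one variable $x_{ij}$ for each $(i,j) \in G$.
Given $p \in \HH_{a,n}$ and $q \in \HH_{b,n}$, substitute the row sums of
$(x_{ij})$ into $p$ and the column sums into $q$, and let $p \star_G q$ be the
convolution of the two results.
For determinantal polynomials this is
$\E_Q \det[\sum_{(i,j) \in G} x_{ij} A_i Q B_j Q^T]$.

\begin{theorem}[Stability]\label{thm:stable}
The polynomial $p \star_G q$ is stable for all $n$, $p \in \HH_{a,n}$ and
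$q \in \HH_{b,n}$ if and only if $G$ is contained in the union of one row and
one column.
Every other pattern fails for $2 \times 2$ diagonal matrices.
\end{theorem}

One row and one column give the additive convolution, so no new stability
preserver arises in this way.
Theorem~\ref{thm:sector} applies to every pattern, with $k = |G|$.

The closest earlier result that we know is due to Alimohammadi, Anari, Shiragur
and Vuong \cite{aasv}.
They show that prescribing the degree of a stable polynomial in each of
boundedly many blocks of variables leaves a zero-free sector; this is the
convolution with a product of powers of the block sums.
Barvinok's zero-free regions for permanents and mixed discriminants
\cite{barbook, barmixed} allow any number of variables, but need the matrices to
be close to the all-ones matrix or to the identity.
Theorem~\ref{thm:sector} has no conditioning hypothesis.
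The multivariate composition theorems of Borcea and Br\"and\'en \cite{bb} use a
different normalization, and (\ref{eq:example}) shows that they have no direct
analogue for $\star$.

The idea of the proof is as follows.
If one factorial is deleted from the definition of $\star$, the result is
real-rooted in the corresponding variable.
Restoring the factorial is a Laplace transform, and this can create zeros near
the positive axis only if the real-rooted polynomial imitates $e^t$ over a long
range.
We show by induction on $k$ that such an imitation cannot go on beyond degree
$O(k \log k)$.

We collect the necessary tools in Section~\ref{sec:tools}.
Section~\ref{sec:slices} proves the inequality that rules out the imitation.
Theorem~\ref{thm:sector} is proved in Section~\ref{sec:sector} and
Theorem~\ref{thm:stable} in Section~\ref{sec:stable}.
Section~\ref{sec:apps} contains applications, and Section~\ref{sec:open}
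describes what we have not been able to prove.

\section{The tools}\label{sec:tools}

\subsection{General}

We write $\ii = \sqrt{-1}$.
For $b \in \R_{\geq 0}^k$ we put $|b| = \sum_i b_i$,
$b! = \prod_i \Gamma(b_i + 1)$ and $b^b = \prod_i b_i^{b_i}$ (with $0^0 = 1$).
We will use that $b!$ is log-convex in $b$, that $b^b e^{-|b|} \leq b!$, and
that $m! \leq e \sqrt{m}\, m^m e^{-m}$ for integers $m \geq 1$.

In logarithmic coordinates, the region in Theorem~\ref{thm:sector} is a tube
\[
T_k(\theta) = \Big\{ w \in \C^k : \sum_i |\im w_i| < \theta \Big\},
\]
and $n!\,[p \star q](e^{w_1}, \dots, e^{w_k})$ becomes
\[
\pair{p}{q}(w) = \sum_\alpha \alpha!\, p_\alpha q_\alpha\, e^{\alpha \cdot w} .
\]
The next lemma, a case of the flat tube theorem, lets us treat one variable at a
time.

\begin{lemma}\label{lem:tube}
Let $f$ be homogeneous of degree $n$ in $k$ variables, with a positive
coefficient on every monomial of degree $n$.
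Suppose that $f(e^w) \neq 0$ whenever one coordinate of $w$ has imaginary part
in $(-\theta, \theta)$ and the others are real.
Then $f(e^w) \neq 0$ on $T_k(\theta)$.
\end{lemma}
\begin{proof}
Let $\Delta = \{ r \in \R_{\geq 0}^k : |r| = 1 \}$, and let $U$ be the set of
$\phi \in \R^k$ such that
$f(r_1 e^{\ii \phi_1}, \dots, r_k e^{\ii \phi_k}) \neq 0$ for all
$r \in \Delta$.
Since $\Delta$ is compact, $U$ is open.
For $r \in \Delta$, the function $\zeta \mapsto f(r_1 e^\zeta, r_2, \dots, r_k)$
is positive at $0$ and is a locally uniform limit of functions without zeros in
$|\im \zeta| < \theta$.
By Hurwitz's theorem it has no zeros there either.
The same holds in the other coordinates, so some component $U_0$ of $U$ contains
the segment $(-\theta, \theta)$ of every axis.

By homogeneity, $1/f(e^w)$ is holomorphic on $\R^k + \ii U_0$.
Bochner's tube theorem \cite[Theorem~2.5.10]{hormander} says that a holomorphic
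function on a connected open tube extends to the convex hull, which here
contains $T_k(\theta)$.
The extension is still a reciprocal of $f(e^w)$.
\end{proof}

\subsection{Stable polynomials}

\begin{lemma}\label{lem:closure}
The following operations preserve stability:
\begin{enumerate}
\item products, limits in bounded degree, setting a variable equal to a real
number, and substituting linear forms with nonnegative coefficients for the
variables;
\item $f \mapsto \sum_i c_i \partial_i f$ for $c_i \geq 0$;
\item $f \mapsto e^{-\partial_i \partial_j} f$;
\item $f \mapsto c f + x_1 \partial_1 f$ for $c > 0$.
\end{enumerate}
Furthermore, every $f \in \HH_{k,n}$ is log-concave on $\R_{\geq 0}^k$.
\end{lemma}
\begin{proof}
The first two items are standard \cite{wagner}.
The third is a limit of powers of $1 - \partial_i \partial_j/m$, which preserves
stability \cite{ls} (see also \cite[Section~2]{ao}).
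For the fourth, let $f \not\equiv 0$ and let all $x_i$ lie in the upper
half-plane.
Factoring in $x_1$ shows that $\im(\partial_1 f/f) \leq 0$, whereas
$\im(-c/x_1) > 0$.
A proof of log-concavity can be found in \cite[Section~2]{ao}.
\end{proof}

Let $\HH^+_{k,n}$ consist of those members of $\HH_{k,n}$ in which every
monomial of degree $n$ appears.
Any nonzero member of $\HH_{k,n}$ is a limit of these, as one sees by replacing
each $x_i$ with $x_i + \epsilon \sum_j x_j$.
We will call $\theta \in (0, 1]$ {\em admissible for $k$} if $\pair{p}{q}$ has no
zeros in $T_k(\theta)$ for any $n$ and any $p, q \in \HH^+_{k,n}$.

\subsection{Capacity}

For $f$ with nonnegative coefficients and $b \in \R_{\geq 0}^k$, we use the
following normalization of Gurvits's capacity \cite{gurvits}:
\[
\capa_b(f) = b^b e^{-|b|} \inf_{x > 0} \frac{f(x)}{x^b}
= e^{-|b|} \inf_{y > 0} \frac{f(b_1 y_1, \dots, b_k y_k)}{y^b} .
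\]
The second expression and Lemma~\ref{lem:closure} show that $\capa_b(f)$ is
log-concave in $b$ when $f \in \HH_{k,n}$, as was observed in \cite{ao}.

\begin{theorem}[{Anari--Oveis Gharan \cite[Theorem~1.1]{ao}}]\label{thm:ao}
If $f$ and $g$ are stable polynomials in $k$ variables with nonnegative
coefficients, then for every $b \in \R_{\geq 0}^k$,
\[
\sum_\alpha \alpha!\, f_\alpha g_\alpha
\geq \frac{\capa_b(f) \capa_b(g)}{b^b e^{-|b|}} .
\]
\end{theorem}

For such an $f$ and $\alpha \in \N^k$ we therefore have
\begin{equation}\label{eq:coef}
\capa_\alpha(f) \leq \alpha!\, f_\alpha
\leq \capa_\alpha(f) \prod_{i : \alpha_i > 0} e \sqrt{\alpha_i} .
\end{equation}
The first inequality is the case $g = x^\alpha$, and the second follows from
$f(x) \geq f_\alpha x^\alpha$.

\section{Approximate log-concavity}\label{sec:slices}

Throughout this section we fix the following:
\begin{itemize}
\item an integer $k \geq 1$ and a number $\theta$ that is admissible for $k$;
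\item polynomials $p, q \in \HH^+_{k+1,n}$, with $n \geq 1$, in the variables
$x_0$ and $x = (x_1, \dots, x_k)$.
\end{itemize}
The slices $p^{(j)} = \partial_0^j p |_{x_0 = 0}$ and
$q^{(j)} = \partial_0^j q |_{x_0 = 0}$ lie in $\HH^+_{k,n-j}$.
For $\alpha \in \N^k$ with $|\alpha| = n - j$, define the positive numbers
\[
P(\alpha) = \partial^\alpha p^{(j)}, \qquad
Q(\alpha) = \partial^\alpha q^{(j)}
\AND
W(\alpha) = \frac{P(\alpha) Q(\alpha)}{\alpha!},
\]
and put
\[
N_j(w) = \pair{p^{(j)}}{q^{(j)}}(w)
= \sum_{|\alpha| = n - j} W(\alpha) e^{\alpha \cdot w},
\qquad N_j = N_j(0).
\]
We will compare the two polynomials
\begin{equation}\label{eq:RM}
R(z) = n!\,[p \star q](z, 1, \dots, 1) = \sum_{j=0}^n \frac{N_j}{j!} z^j
\AND
M(t) = \sum_{j=0}^n \frac{N_j}{(j!)^2} t^j .
\end{equation}
When $p$ and $q$ are products of linear forms, $M$ is a weighted matching
polynomial, and the next lemma is the Heilmann--Lieb theorem \cite{hl}.

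\begin{lemma}\label{lem:real}
All zeros of $M$ are real and negative.
\end{lemma}
\begin{proof}
Apply $\exp(-\sum_{i=1}^k \partial_{x_i} \partial_{y_i})$ to $p(s, x) q(t, y)$
and set $x = y = 0$.
The result is $(-1)^n M(-st)$, which is therefore stable in $(s,t)$.
Every number outside $(-\infty, 0]$ equals $-st$ for some $s, t$ in the upper
half-plane, and $M(0) > 0$.
\end{proof}

For $e^t$ in place of $M$ we would have $N_j = j!$, which is log-convex.
Our aim is to show that $N_j$ is close to being log-concave.
The first step is to see that the functions $N_j(w)/N_j$ change slowly with $j$.
The idea of bounding an influence by means of an omitted ray comes from
\cite{aasv}.

\begin{lemma}\label{lem:ratio}
Let $0 \leq j < n$, and let $\xi \in \R^k$ satisfy $\|\xi\|_1 \leq \theta/2$.
Then
\[
\frac{N_{j+1}(\ii \xi)}{N_{j+1}} = e^{\epsilon}\, \frac{N_j(\ii \xi)}{N_j}
\quad \text{for some $\epsilon \in \C$ with} \quad
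|\epsilon| \leq \frac{44 \|\xi\|_1}{\theta} .
\]
\end{lemma}
\begin{proof}
Let $f = \partial_1 p^{(j)}$ and $g = \partial_1 q^{(j)}$, which lie in
$\HH^+_{k,n-j-1}$.
Since $\pair{x_1 f}{q^{(j)}} = e^{w_1} \pair{f}{g}$, we have on $T_k(\theta)$
\[
\frac{N_{j+1}(w)}{N_j(w)}
= \frac{\pair{p^{(j+1)}}{q^{(j+1)}}}{\pair{f}{q^{(j+1)}}}
\cdot \frac{\pair{f}{q^{(j+1)}}}{\pair{f}{g}}
\cdot \frac{\pair{x_1 f}{q^{(j)}}}{\pair{p^{(j)}}{q^{(j)}}}
\cdot e^{-w_1},
\]
and none of these pairings vanishes, because $\theta$ is admissible.
For $c > 0$, the polynomials
\[
p^{(j+1)} + c f = (\partial_0 + c \partial_1) \partial_0^j p \big|_{x_0 = 0},
\qquad q^{(j+1)} + c g \AND x_1 f + c p^{(j)}
\]
are stable by Lemma~\ref{lem:closure} and have all coefficients positive.
So, by admissibility again, none of the three quotients takes the value $-c$.

Adding their principal logarithms and $-w_1$ gives a holomorphic logarithm
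$\ell$ of $N_{j+1}(w)/N_j(w)$ on $T_k(\theta)$, with $\ell(0)$ real and
$|\im \ell| < 3\pi + 1 < 11$.
For $\xi \neq 0$, the Borel--Carath\'eodory inequality on the disc
$\{ \zeta \xi/\|\xi\|_1 : |\zeta| < \theta \}$ gives
\[
|\ell(\ii \xi) - \ell(0)| \leq \frac{22 \|\xi\|_1}{\theta - \|\xi\|_1}
\leq \frac{44 \|\xi\|_1}{\theta}. \qedhere
\]
\end{proof}

The second step is a midpoint inequality for $W$.
What matters is that its loss depends on the distance between the two points,
and not on $n$.

\begin{lemma}\label{lem:mid}
Let $1 \leq h \leq \min\{j, n-j\}$, and let $\alpha, \beta \in \N^k$ satisfy
$|\alpha| = n - j - h$ and $|\beta| = n - j + h$.
Let $\gamma$ be their coordinatewise minimum and let $d = |\beta - \gamma|$.
Then
\[
W(\alpha) W(\beta) \leq (8d)^{4k}
\Big( \sum_{\delta \in \N^k,\ |\delta| = d - h} W(\gamma + \delta) \Big)^2 .
\]
\end{lemma}
\begin{proof}
The polynomial $\tilde p = \partial_0^{j-h} \partial^\gamma p$ lies in
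$\HH_{k+1,d}$, and $P(\alpha)$ and $P(\beta)$ are its derivatives of orders
$(2h, \alpha - \gamma)$ and $(0, \beta - \gamma)$.
The midpoint of these two vectors is $(h, b)$, where
$b = (\alpha + \beta)/2 - \gamma$.
By the upper bound in (\ref{eq:coef}) and the log-concavity of capacity,
\[
P(\alpha) P(\beta) \leq (e^2 d)^{k+1} \capa_{(h,b)}(\tilde p)^2
\leq (8d)^{2k} \capa_{(h,b)}(\tilde p)^2 .
\]
Let $f = \partial^\gamma p^{(j)} = \partial_0^h \tilde p |_{x_0 = 0}$.
For fixed $x > 0$, the lower bound in (\ref{eq:coef}), used in the single
variable $x_0$, gives $f(x) \geq h^h e^{-h} \inf_{x_0 > 0} \tilde p(x_0, x)/x_0^h$.
Hence $\capa_{(h,b)}(\tilde p) \leq \capa_b(f)$.
Arguing in the same way with $g = \partial^\gamma q^{(j)}$, we obtain
\begin{equation}\label{eq:upper}
W(\alpha) W(\beta) \leq (8d)^{4k}\,
\frac{\capa_b(f)^2 \capa_b(g)^2}{\alpha!\, \beta!} .
\end{equation}

On the other hand,
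$W(\gamma + \delta) = \rho(\delta)\, \delta!\, f_\delta g_\delta$, where
\[
\rho(\delta) = \frac{\delta!}{(\gamma + \delta)!}
= \prod_{i=1}^k \prod_{l=1}^{\gamma_i} \frac{1}{\delta_i + l} .
\]
This function is log-convex, so there is $\lambda \in \R^k$ with
$\rho(\delta) \geq \rho(b) e^{\lambda \cdot (\delta - b)}$ for all
$\delta \geq 0$.
Replacing $x_i$ by $e^{\lambda_i} x_i$ in $f$ preserves stability and multiplies
$\capa_b(f)$ by $e^{\lambda \cdot b}$.
So Theorem~\ref{thm:ao} gives
\[
\sum_{|\delta| = d - h} W(\gamma + \delta)
\geq \rho(b)\, \frac{\capa_b(f) \capa_b(g)}{b!}
= \frac{\capa_b(f) \capa_b(g)}{(\gamma + b)!} .
\]
Since $((\gamma + b)!)^2 \leq \alpha!\, \beta!$, the lemma follows from
(\ref{eq:upper}).
\end{proof}

We now combine the two steps.
Lemma~\ref{lem:ratio} will supply enough nearby pairs $(\alpha, \beta)$, and
Lemma~\ref{lem:mid} will move each such pair to the middle level.

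\begin{lemma}\label{lem:concave}
For $1 \leq h \leq \min\{j, n-j\}$, we have
\[
N_{j-h} N_{j+h} \leq \Big( \frac{30 k h}{\theta} \Big)^{24 k} N_j^2 .
\]
\end{lemma}
\begin{proof}
Let $L = \lceil 1000 k^2 h/\theta \rceil$.
Let $\xi \in \R^k$ have independent coordinates, each a sum of $10k$ independent
uniform variables on $[-1/L, 1/L]$.
Then $\|\xi\|_1 \leq \theta/(100h)$, and
\[
K(u) := \E\, e^{\ii u \cdot \xi}
= \prod_{i=1}^k \Big( \frac{\sin(u_i/L)}{u_i/L} \Big)^{10k}
\quad \text{satisfies} \quad
0 \leq K(u) \leq \min\big\{ 1, (L/\|u\|_\infty)^{10k} \big\}.
\]
Write $\varphi_l(\xi) = N_l(\ii \xi)/N_l$.
By $2h$ applications of Lemma~\ref{lem:ratio},
$\varphi_{j+h} \overline{\varphi_{j-h}} = e^{\epsilon} |\varphi_j|^2$ with
$|\epsilon| \leq 1$, and then $\re e^\epsilon \geq e^{-1} \cos 1 > 1/6$.
Also, $K \geq 0$ and $K(0) = 1$ imply that $\E |\varphi_j|^2 \geq Y/N_j^2$, where
$Y = \sum_{|\alpha| = n-j} W(\alpha)^2$.
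Therefore
\begin{equation}\label{eq:overlap}
\frac{1}{N_{j+h} N_{j-h}} \sum_{\alpha, \beta} W(\alpha) W(\beta) K(\alpha - \beta)
= \E\, \varphi_{j+h} \overline{\varphi_{j-h}}
\geq \frac{Y}{6 N_j^2},
\end{equation}
where the sum is over $|\alpha| = n - j - h$ and $|\beta| = n - j + h$.

To bound this sum from above, fix $u = \alpha - \beta$ and let
$m = \|u\|_\infty \geq 1$.
In the notation of Lemma~\ref{lem:mid}, the number $d \leq km$ depends only on
$u$, the pair $(\alpha, \beta)$ is determined by $\gamma$, and there are at most
$d^k$ vectors $\delta$.
Each of them has $|\gamma + \delta| = n - j$.
Applying Cauchy--Schwarz to the sum over $\delta$ and then summing over $\gamma$
gives
\[
\sum_{\alpha - \beta = u} W(\alpha) W(\beta)
\leq (8d)^{4k} d^{2k}\, Y \leq (8km)^{6k}\, Y .
\]
At most $(3m)^k$ vectors $u$ have $\|u\|_\infty = m$, so the sum in
(\ref{eq:overlap}) is at most
\[
(8k)^{7k}\, Y \sum_{m \geq 1} m^{7k} \min\big\{ 1, (L/m)^{10k} \big\}
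\leq 2 (8k)^{7k} L^{7k+1}\, Y .
\]
Hence $N_{j-h} N_{j+h}/N_j^2 \leq (12 k L)^{8k}$, and
$12kL \leq 24000 k^3 h/\theta \leq (30kh/\theta)^3$.
\end{proof}

\section{The sector theorem}\label{sec:sector}

For a polynomial $M(t) = M(0) \prod_{i=1}^n (1 + t/r_i)$ with all $r_i > 0$, and
for $t > 0$, we write
\[
\pi_i(t) = \frac{t}{t + r_i}, \qquad
\mu(t) = \sum_i \pi_i(t) \AND S(t) = \sum_i \pi_i(t)^2 .
\]
Then $M(\lambda t)/M(t)$ is the generating function of a sum of independent
Bernoulli variables, with mean $\mu$ and variance $\mu - S$.
Thus $S$ measures how far $M$ is from an exponential.

\begin{lemma}\label{lem:defect}
There is an absolute constant $C_0$ for which, in the setting of
Section~\ref{sec:slices}, the polynomial $M$ in (\ref{eq:RM}) satisfies
\[
S(t) \geq \frac{1}{200} \cdot \frac{\mu(t)^2}{\mu(t) + J}
\quad \text{for all } t > 0,
\]
for some $J$ with $1 \leq J \leq C_0 k \log(2k/\theta)$.
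\end{lemma}
\begin{proof}
Suppose first that at some $t$ we have $\mu = 2h$ for a positive integer $h$,
and $S < \mu/100$.
Then $n \geq \mu^2/S > 3h$.
Let
\[
g(\lambda) = \frac{M(\lambda t)}{M(t)}
= \prod_i \big( 1 + \pi_i (\lambda - 1) \big) = \sum_l g_l \lambda^l .
\]
Since $y - 2y^2 \leq \log(1 + y) \leq y$ for $y \geq -3/4$, we have for
$\lambda \in [1/4, 2]$
\[
\phi_l(\lambda) - 0.04 h \leq \log \frac{g(\lambda)}{\lambda^l} \leq \phi_l(\lambda),
\quad \text{where} \quad
\phi_l(\lambda) = 2h(\lambda - 1) - l \log \lambda .
\]
Take $l \in \{h, 3h\}$.
The minimum of $\phi_l$ is at $\lambda = l/(2h)$, and its values at $1/4$ and
$2$ exceed the minimum by more than $0.1h$.
As $\log(g(\lambda)/\lambda^l)$ is convex in $\log \lambda$, its infimum over all
$\lambda > 0$ is attained in $[1/4, 2]$.
The lower bound in (\ref{eq:coef}) now gives
\[
l!\, g_l \geq l^l e^{-l} e^{\phi_l(l/(2h)) - 0.04h} = (2h)^l e^{-2h - 0.04h} .
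\]
Using $N_l = (l!)^2 g_l M(t) t^{-l}$ and $g_{2h} \leq 1$, we get
\[
\frac{N_h N_{3h}}{N_{2h}^2}
\geq \frac{h!\,(3h)!}{((2h)!)^2}
\Big( \frac{(2h)^{2h} e^{-2h}}{(2h)!} \Big)^2 e^{-0.08h}
\geq \frac{(3/2)^h e^{-0.08h}}{2 e^2 h}
\geq \frac{e^{0.3h}}{15 h} .
\]
By Lemma~\ref{lem:concave}, this forces $0.3h \leq 25k \log(30kh/\theta)$, and so
$h = O(k \log(2k/\theta))$.
Hence there is a positive even integer $J \leq C_0 k \log(2k/\theta)$ such that
\begin{equation}\label{eq:even}
S(t) \geq \mu(t)/100
\quad \text{whenever $\mu(t)$ is an even integer and $\mu(t) \geq J$.}
\end{equation}

It remains to treat the other values of $t$.
Both $\mu$ and $S$ increase continuously from $0$ to $n$.
If $\mu(t) \geq J$, we decrease $t$ until $\mu$ is an even integer, and
(\ref{eq:even}) gives $S(t) \geq \mu(t)/200$.
If $n \leq J$, then $S \geq \mu^2/n \geq \mu^2/J$.
Finally, suppose that $\mu(t) < J < n$.
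By Cauchy--Schwarz,
\[
t \frac{d}{dt} \log \frac{S}{\mu^2}
= 2 \Big( \frac{S}{\mu} - \frac{\sum_i \pi_i^3}{S} \Big) \leq 0 .
\]
Increasing $t$ until $\mu = J$ therefore shows that
$S(t)/\mu(t)^2 \geq 1/(100J)$.
\end{proof}

The next lemma restores the missing factorial.

\begin{lemma}\label{lem:laplace}
Let $M(t) = \sum_j M_j t^j = \prod_{i=1}^n (1 + t/r_i)$ with $n \geq 1$ and all
$r_i > 0$.
Suppose that $S \geq \eta \mu^2/(\mu + J)$ for all $t > 0$, where
$0 < \eta \leq 1 \leq J$.
Then $R(z) = \sum_j j!\, M_j z^j$ has no zeros with
$|\arg z| < \eta/(20 \sqrt{J})$.
\end{lemma}
\begin{proof}
The hypothesis is unchanged by rescaling $t$, so we may assume that
$1/z = 1 + \ii y$, with $|y| = \tan |\arg z| < \eta/(16 \sqrt{J})$.
Then
\begin{equation}\label{eq:integral}
z R(z) = \int_0^\infty e^{-V(t) - \ii y t}\, dt,
\quad \text{where} \quad V(t) = t - \log M(t).
\end{equation}
Let $\nu(t) = \sum_i 1/(t + r_i) = \mu/t$, so that $V' = 1 - \nu$ and
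$\nu' = -S/t^2$.
The function $V$ is convex; let $t_0$ be its minimizer on $[0, \infty)$.
We will twice use the following consequence of integration by parts: if $A$ is
smooth and convex on $[0, \infty)$ and tends to infinity, and $v_0 \geq 0$, then
\begin{equation}\label{eq:parts}
\int_0^\infty (v - v_0) A'(v) e^{-A(v)}\, dv \leq \int_0^\infty e^{-A(v)}\, dv .
\end{equation}

{\em Case 1: $t_0 \leq J$.}
Here we show that the integrand hardly oscillates.
We have $\nu(t_0) \leq 1$, with equality if $t_0 > 0$.
For $t \leq 2J$ it follows that $\mu(t) \leq \mu(2J) \leq 2J$, and so
$(1/\nu)' = S/\mu^2 \geq \eta/(3J)$.
Writing $D = |t - t_0|$ and integrating from $t_0$, we find that
$|V'(t)| \geq \eta D/(6J)$ for $t \leq 2J$.
By convexity, $V' \geq \eta/6$ for $t \geq 2J$.
Therefore
\[
(t - t_0) V'(t) \geq \frac{\eta}{6} \min\{ D^2/J, D \}
\quad \text{for all } t \geq 0.
\]
Let $t$ be random with density proportional to $e^{-V}$.
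By (\ref{eq:parts}), $\E \min\{D^2/J, D\} \leq 6/\eta$.
Since $D \leq \sqrt{J}\,(1 + \min\{D^2/J, D\})$, this gives
$\E D \leq 7\sqrt{J}/\eta$.
Hence $|\E e^{-\ii y (t - t_0)} - 1| \leq |y|\, \E D < 1$, and
(\ref{eq:integral}) is nonzero.

{\em Case 2: $t_0 > J$.}
Here we move the contour through a saddle point.
We have $\mu(t_0) = t_0$, and so $\sigma := S(t_0)/t_0 \geq \eta/2$.
For complex $\zeta$ with $|\zeta| \leq 1/4$, and with $\pi_i = \pi_i(t_0)$,
\[
\nu\big( t_0 (1 + \zeta) \big)
= \frac{1}{t_0} \sum_i \frac{\pi_i}{1 + \pi_i \zeta}
= 1 - \sigma \zeta + E(\zeta),
\qquad |E(\zeta)| \leq 2 \sigma |\zeta|^2 \leq \frac{\sigma}{8} .
\]
As $|y| < \sigma/8$, Rouch\'e's theorem provides $t_* = t_0(1 + \zeta)$ with
$|\zeta| < 1/4$ and $\nu(t_*) = 1 + \ii y$.
In particular, $|\arg t_*| < \pi/8$.
The integrand in (\ref{eq:integral}) decays exponentially in the sector
$|\arg t| \leq \pi/8$, so we may integrate along $t = t_* v$, $v \geq 0$.
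Up to a nonzero factor, the integral becomes $\int_0^\infty e^{-\psi(v)}\, dv$,
where
\[
\psi(1) = \psi'(1) = 0
\AND
\psi''(v) = \sum_i \Big( \frac{t_*}{t_* v + r_i} \Big)^2 .
\]
Each fraction has argument between $0$ and $\arg t_*$.
So $\psi''$ lies in the convex cone $|\im| \leq \tau \re$, where
$\tau = \tan(2|\arg t_*|) < 1$, and by Taylor's formula so does $\psi$.
The function $A = \re \psi$ is strictly convex with minimum $A(1) = 0$, so
$A(v) \leq (v - 1) A'(v)$.
Using $\cos s \geq 1 - |s|$ and then (\ref{eq:parts}),
\[
\re \int_0^\infty e^{-\psi}\, dv
\geq \int_0^\infty (1 - \tau A) e^{-A}\, dv
\geq (1 - \tau) \int_0^\infty e^{-A}\, dv > 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Suppose that $\theta$ is admissible for $k$, and let $p, q \in \HH^+_{k+1,n}$.
We may assume that $n \geq 1$.
By Lemmas~\ref{lem:real}, \ref{lem:defect} and \ref{lem:laplace}, the polynomial
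$[p \star q](z, 1, \dots, 1)$ has no zeros with
\[
|\arg z| < \theta' := \frac{c_0}{\sqrt{k \log(2k/\theta)}},
\]
where $c_0 \in (0, 1/2]$ is absolute.
The set $\HH^+_{k+1,n}$ is invariant under permutations and positive rescalings
of the variables.
So the same holds with $z$ in any position and arbitrary positive numbers in the
others.
By Lemma~\ref{lem:tube}, $\theta'$ is admissible for $k + 1$.

Choose $c_1 \in (0, 1/2]$ so small that $c_1 \sqrt{2 + 2\log(1/c_1)} \leq c_0$,
and let $\theta_k = c_1/\sqrt{k \log 2k}$.
Clearly $\theta_1$ is admissible for $1$.
Since
\[
\log(2k/\theta_k) \leq \log\big( (2k)^2/c_1 \big)
\leq \big( 2 + 2 \log(1/c_1) \big) \log 2k,
\]
the choice $\theta = \theta_k$ gives $\theta' \geq \theta_k \geq \theta_{k+1}$.
By induction, $\theta_k$ is admissible for every $k$.
Hurwitz's theorem on $T_k(\theta_k)$ extends the conclusion from $\HH^+_{k,n}$
to $\HH_{k,n}$, which proves the first part.

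For the second part, let $m = k - 1$ and $p = q = \prod_{i=1}^m (x_0 + x_i)$.
Then
\[
[p \star q](z, 1, \dots, 1) = \frac{1}{m!} \sum_j \binom{m}{j} j!\, z^j
= z^m s_m(1/z),
\quad \text{where} \quad s_m(u) = \sum_{l=0}^m \frac{u^l}{l!} .
\]
Newman and Rivlin \cite{nr} showed that, for $u = m + \zeta \sqrt{m}$, the
function $e^{-u} s_m(u)$ converges to $\frac12 \mathrm{erfc}(\zeta/\sqrt{2})$
locally uniformly in $\im \zeta > 0$.
The limit has zeros in this half-plane.
By Hurwitz's theorem, $s_m$ has a zero of argument $O(m^{-1/2})$ for all large
$m$.
The remaining values of $m$ are covered by increasing $C$.
\end{proof}

\section{The stability theorem}\label{sec:stable}

The positive half of Theorem~\ref{thm:stable} is a direct consequence of Walsh's
theorem and is essentially known (compare \cite{schweighofer}, which treats real
zero polynomials).
We include the computation for completeness.

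\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Setting a variable to zero commutes with $\star$.
So if a pattern preserves stability, then so does each of its subsets.

Suppose that $G$ is the union of the first row and the first column.
Write $x = x_{11}$, $y_i = x_{i1}$ and $z_j = x_{1j}$ for $i, j \geq 2$, and
expand
\[
p(x, y) = \sum_\alpha p_\alpha x^{n - |\alpha|} y^\alpha
\AND
q(x, z) = \sum_\beta q_\beta x^{n - |\beta|} z^\beta .
\]
We must convolve $p(x + \sum_j z_j, y)$ with $q(x + \sum_i y_i, z)$.
If $r + |\alpha| + |\beta| = n$, the coefficients of $x^r y^\alpha z^\beta$ in
these are $p_\alpha (n - |\alpha|)!/(r!\,\beta!)$ and
$q_\beta (n - |\beta|)!/(r!\,\alpha!)$.
Hence
\[
p \star_G q = \sum_{r + |\alpha| + |\beta| = n}
\frac{(n - |\alpha|)!\,(n - |\beta|)!}{n!\, r!}\,
p_\alpha q_\beta\, x^r y^\alpha z^\beta ,
\]
which is the additive convolution of $p(\cdot, y)$ and $q(\cdot, z)$ in the
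variable $x$.
By approximation we may assume that all coefficients of $p$ and $q$ are
positive.
When the $y_i$ and $z_j$ lie in the upper half-plane, both univariate polynomials
then have degree $n$ and have their zeros in the closed lower half-plane.
Walsh's theorem \cite{walsh} says that their additive convolution has its zeros
there too, so $p \star_G q$ is stable.

Conversely, suppose that $G$ preserves stability.
By (\ref{eq:example}), it cannot contain three cells in distinct rows and
distinct columns.
Nor can it have two rows with at least two cells each.
To see this, let $y_1, y_2$ be variables in row $1$ and columns $j_1 \neq j_2$,
and let $z_1, z_2$ be variables in row $2$ and columns $l_1 \neq l_2$.
Take $p(u) = u_1 u_2$ and $q(v) = (\sum_j v_j)(\sum_j j v_j)$.
On these four cells,
\[
2\, p \star_G q = \sum_{s, t \in \{1, 2\}} (j_s + l_t)\, y_s z_t .
\]
The matrix $(j_s + l_t)$ has determinant $-(j_1 - j_2)(l_1 - l_2) \neq 0$, so
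this quadratic form has two positive eigenvalues.
It is therefore not log-concave on the positive orthant, and so it is not
stable.
The same argument applies to columns.

Thus at most one row and at most one column contain two or more cells, and every
cell outside these lines is alone in its row and in its column.
If both lines are present, there is no such outside cell.
If one is present, there is at most one, and if neither is present, there are at
most two.
(Otherwise we could find three cells in distinct rows and columns.)
In each case, one row and one column cover $G$.
All of the counterexamples used were products of two nonnegative linear forms,
that is, determinants of $2 \times 2$ diagonal matrices.
\end{proof}

In particular, the full $2 \times 2$ pattern, which underlies the non-Hermitian
multiplicative convolution of \cite[Section~6.2.4]{marcus}, does not preserve
stability.

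\section{Applications}\label{sec:apps}

In this section, $c$ is the constant from Theorem~\ref{thm:sector}.

\subsection{Expected characteristic polynomials}

A product of two positive semidefinite matrices has nonnegative eigenvalues, but
a sum of two such products need not.
For example, $AB + BA$ has a negative eigenvalue when $A$ and $B$ are distinct,
non-orthogonal projections of rank one.
The expected characteristic polynomial behaves better.

\begin{corollary}
Let $k \geq 2$, and let $A_i, B_i$ be positive semidefinite matrices of any
common size for $1 \leq i \leq k - 1$.
Then
\[
\E_Q \det\Big[ x I - \sum_{i=1}^{k-1} A_i Q B_i Q^T \Big]
\]
has no nonzero root with $|\arg(-x)| < c/\sqrt{k \log k}$.
\end{corollary}
\begin{proof}
Put $A_k = B_k = I$ in (\ref{eq:global}), and apply Theorem~\ref{thm:sector} at
$(1, \dots, 1, -x)$.
The convolution is not identically zero, since it is monic in $x_k$.
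\end{proof}

Because the region does not shrink with the dimension, no phase transition can
appear in the limit.

\begin{corollary}
Fix $k \geq 2$ and let $p_n, q_n \in \HH_{k,n}$.
If $\frac1n \log [p_n \star q_n]$ converges pointwise to a finite function on
$\R_{>0}^k$, then the limit is real analytic and all derivatives converge.
\end{corollary}
\begin{proof}
For large $n$, the functions $F_n(w) = \frac1n \log [p_n \star q_n](e^w)$ are
holomorphic on a common tube, and $\re F_n(w) \leq F_n(\re w)$.
On $\R^k$ they are convex and converge pointwise, so they are locally uniformly
bounded there.
Hence they form a normal family on the tube, and Vitali's theorem applies.
\end{proof}

\subsection{Permanents of low nonnegative rank}

Given $a_1, \dots, a_k, b_1, \dots, b_k \in \R_{\geq 0}^n$ with $k \geq 2$, let
\[
p(x) = \prod_{l=1}^n \sum_{i=1}^k a_i(l) x_i
\AND
q(x) = \prod_{l=1}^n \sum_{i=1}^k b_i(l) x_i .
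\]
Then $\perm[\sum_i x_i a_i b_i^T] = n!\,[p \star q](x)$.
This is the identity behind Barvinok's algorithm for low rank permanents
(see \cite[Section~6.1]{marcus}).
The permanent is the generating function of pairs $(\tau, \chi)$, consisting of
a permutation $\tau$ of $[n]$ and a coloring $\chi : [n] \to [k]$, with weight
$\prod_l a_{\chi(l)}(l)\, b_{\chi(l)}(\tau(l))$.
The variable $x_i$ marks the color $i$.

\begin{corollary}
Suppose that $\perm[\sum_i a_i b_i^T] > 0$.
Then $\perm[\sum_i x_i a_i b_i^T] \neq 0$ for all nonzero $x_i$ with
$\sum_i |\arg x_i| < c/\sqrt{k \log k}$.
Furthermore, let $(\tau, \chi)$ be chosen with probability proportional to its
weight, and suppose that $X = |\chi^{-1}(1)|$ has variance $\sigma^2 > 0$.
Then the Kolmogorov distance between $(X - \E X)/\sigma$ and a standard Gaussian
is $O(\sqrt{k \log k}/\sigma)$, with an absolute constant.
\end{corollary}
\begin{proof}
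The first claim is Theorem~\ref{thm:sector}.
Michelen and Sahasrabudhe \cite[Theorem~1.4]{ms} proved that the Kolmogorov
distance is $O(1/(\delta \sigma))$ for any random variable in $\{0, \dots, n\}$
whose generating polynomial has no zeros with $|\arg z| < \delta$.
We apply this to $X$ minus its smallest possible value.
\end{proof}

\section{Open Problems}\label{sec:open}

The two parts of Theorem~\ref{thm:sector} differ by a factor of $\sqrt{\log k}$,
which we have not been able to remove.
It comes from the polynomial loss in Lemma~\ref{lem:concave}.
By Lemma~\ref{lem:laplace}, proving Lemma~\ref{lem:defect} with $J = O(k)$ would
close the gap.
The theorem also gives a zero-free region in which every variable has argument
at most of order $k^{-3/2} (\log k)^{-1/2}$, and we do not know the best angle
for regions of that shape.

Theorem~\ref{thm:sector} concerns a single convolution of stable inputs, which
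may themselves be built from any number of additive convolutions.
It does not produce a class that is closed under repeated use of $\star$, so
that form of Marcus's question remains open.
Does $p_1 \star \dots \star p_m$ have a zero-free sector that depends only on $k$
and $m$?
Our argument does not extend to this case, because both Lemma~\ref{lem:real} and
Theorem~\ref{thm:ao} are specific to two factors.

\end{document}
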